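\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Exact Repair of Quantum Storage Codes\\ over Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entanglement needed to repair a distributed quantum storage system is studied for an arbitrary network topology. A quantum file is stored on $n$ nodes of $\alpha$ qubits each, and any $k$ nodes can recover it. A lost node must be restored exactly from any $k$ helpers, using local operations, classical communication, and the entanglement on the links. The cost of this task was known for star networks. We characterize the link rates that suffice on every network, with or without routers, for codes whose rate approaches the quantum Singleton bound: repair is possible if and only if every cut between two storage nodes carries $2\alpha$ ebits. We also show that stabilizer codes cannot attain this region in general. They need $(2k-1)\alpha$ ebits per repair on every topology, whereas the proposed nonadditive codes need $(k+1)\alpha$ ebits on a ring. The construction starts from a linear network code that changes the storage code at each repair, and makes the repair exact by storing the file in a superposition of codes.
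\end{abstract}

\begin{IEEEkeywords}
Distributed quantum storage, exact repair, entanglement cost, network coding, nonadditive codes.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{L}{arge} quantum memories are expected to consist of many modules joined by a network. A single event, such as a cosmic ray strike, can destroy the content of a whole module, so the data must be encoded across modules~\cite{xu}. A lost module then has to be rebuilt from the others. Local gates and classical messages are cheap compared with entanglement between modules, which makes entanglement the natural measure of the repair cost.

In classical storage, this cost is the subject of regenerating codes~\cite{dimakis}, and two kinds of repair are distinguished. \emph{Functional repair} may change the code, and it attains the cut-set bound. \emph{Exact repair} must restore the original contents, and it is strictly more expensive in general~\cite{tian433,tian26}.

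Quantum repair has a feature with no classical counterpart. The lost node remains entangled with the helpers. The helpers must therefore be disentangled from it, and then entangled with its replacement. The direct method is to bring $k$ helper systems to one place, correct the erasure there, and send them back. Senthoor~\cite{senthoor} proved that this \emph{download-and-return} protocol is optimal for quantum maximum distance separable (MDS) codes on a star network with $k$ helpers. Its cost is $2k$ node sizes if the replacement node is the hub, and $2k-1$ if a helper is the hub. More general topologies and code families were left open in~\cite{senthoor}.

In this paper, we solve the problem for all topologies at the minimum storage point, with rates understood in the usual asymptotic sense. The answer is a minimum-cut condition. In particular, the return trip can be avoided: one node-sized system that travels once around a ring is enough.

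\subsection{Related Works}
The closest work is~\cite{senthoor}, whose converse is based on the Schmidt rank across the links of a star. Yamasaki and Murao~\cite{yamasaki} studied the entanglement cost of encoding and decoding over trees. Patra and Barg~\cite{patra} studied classical repair on graphs, where intermediate nodes may process the data.

Recent papers of Sun~\cite{sun}, Shekhar and Elkouss~\cite{shekhar}, and Ishihara et al.~\cite{ishihara} show that spanning tree packing is optimal for distilling GHZ states from a network of Bell pairs. Our bound for stabilizer codes has the form of their partition bound, and its proof follows the spirit of the secret key converse of Tyagi and Watanabe~\cite{tyagi}. Our main theorem shows that general codes escape this bound.

The construction uses three known ideas. Connectivity is converted into the rank of a matrix with generic entries, as in algebraic network coding~\cite{koetter,cheung}. Unwanted registers are removed by Fourier measurements, as in the quantum network codes of Kobayashi et al.~\cite{kobayashi}. Finally, a transformation that acts identically on many copies is neutralized at a vanishing loss of rate, as in decoherence-free subspaces and in communication without a shared reference frame~\cite{zanardi,bartlett}.

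\subsection{Main Contributions}
\begin{itemize}
\item We construct exact-repair codes for every network in which the storage nodes are pairwise $2\alpha$-edge-connected. The repair has zero error.
\item We prove that this connectivity is necessary for all codes and all protocols.
\item We prove a partition bound for stabilizer codes. It shows that download-and-return is optimal for these codes among all topologies, and that nonadditive codes improve on it by a factor that tends to $2$ as $k$ grows.
\end{itemize}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Logarithms are in base $2$, and $H(\cdot)$ is the von Neumann entropy. For a possibly unnormalized vector $\varphi$, its reduced operator on a system $A$ is $\varphi_A$. The operator norm and the Euclidean norm are both written $\|\cdot\|$, and $\|\cdot\|_2$ is the Frobenius norm. A maximally entangled state of Schmidt rank $E$ counts as $\log E$ ebits. We put $c_n=n2^n$.

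\subsection{Paper Outline}
Section~\ref{sec:main} gives the model and the results. Section~\ref{sec:review} recalls the codes and the graph theorems that we need. The construction, an example, and the achievability proof are in Section~\ref{sec:ach}. The converse bounds are in Section~\ref{sec:conv}, and Section~\ref{sec:concl} concludes. The lemmas are proved in the appendices.

\section{Problem Formulation and Main Results}\label{sec:main}
\subsection{Problem Formulation}
Fix integers $k<n<2k$. The second inequality is forced by no-cloning. A network is a finite graph whose vertex set $\cV$ contains $[n]$. We call its vertices \emph{sites} and its edges \emph{links}. Site $i\in[n]$ holds storage node $i$, and the other sites are routers.

A code is an isometry from $\mathbb{C}^K$ to $(\mathbb{C}^D)^{\otimes n}$. Its file size is $F=\log K$ and its node size is $\alpha=\log D>0$. Let $\Psi$ be the pure state obtained by encoding a file that is maximally entangled with a reference $R$. All entropies refer to $\Psi$. We require two properties.
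\begin{enumerate}
\item \textbf{Data Recovery:} Any $k$ nodes can recover the file exactly.
\item \textbf{Exact Node Repair:} A \emph{pattern} $(f,T)$ consists of a failed node $f$ and a set $T\subseteq[n]\setminus\{f\}$ of $k$ helpers. The content of node $f$ is lost to the environment. Each link $e$ supplies a maximally entangled state of $\beta_e$ ebits. For every pattern, some protocol of local operations and classical communication (LOCC) among the sites creates a new system at site $f$, such that $R$ and the $n$ nodes are again in the state $\Psi$.
\end{enumerate}
Every site may act as a relay, but the stored systems of nodes outside $T$ are not touched. This is no restriction when $n=k+1$. The converse proofs use only the fact that an LOCC protocol has Kraus operators that are tensor products over the sites.

By the quantum Singleton bound~\cite{rains}, the \emph{defect}
\[
\Delta=(2k-n)\alpha-F
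\]
is nonnegative. The codes with $\Delta=0$ are the quantum MDS codes.

\begin{defi}
A vector $b=(b_e)$ of nonnegative link rates is \emph{achievable} if, for every $\epsilon>0$, there is a code with both properties such that $\Delta\le\epsilon\alpha$ and $\beta_e\le(b_e+\epsilon)\alpha$ for all links $e$.
\end{defi}

\subsection{Main Results}
The capacity of a cut is the sum of the rates of the links that cross it.

\begin{thm}\label{thm:main}
For every $k<n<2k$ and every network, a rate vector $b$ is achievable if and only if every cut that separates two storage sites has capacity at least $2$.
\end{thm}
Sufficiency is proved in Section~\ref{sec:achproof}, and necessity in Section~\ref{sec:cut}.

A \emph{stabilizer code} is one whose nodes consist of qudits of a prime dimension, and whose code space is the joint $+1$ eigenspace of a commuting group of Pauli operators. Other codes are called \emph{nonadditive}. The next theorem puts no restriction on the repair protocol.

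\begin{thm}\label{thm:stab}
Consider a stabilizer code and a pattern $(f,T)$. Partition the sites into $t\ge1$ parts that each contain a helper, and possibly one further part that contains site $f$ and no helper. Let $\iota=1$ if this further part is present, and $\iota=0$ otherwise. Then the links between different parts satisfy
\begin{equation}\label{eq:stab}
\sum_e\beta_e\ \ge\ (2t-2+\iota)\alpha-(2t+3)c_n\Delta .
\end{equation}
\end{thm}
The proof is given in Section~\ref{sec:stab}.

\subsection{Comparison with Stabilizer Codes and Star Networks}
Let the $n$ storage sites form a ring with equal link rates. By Theorem~\ref{thm:main}, the least achievable rate is $1$. Cutting the ring into $k$ arcs with one helper each, Theorem~\ref{thm:stab} shows that stabilizer codes need a rate of at least $2-2/k$.

We may also choose the best topology for each repair. Let the rate vector depend on the pattern, and define the \emph{total cost} as the infimum of $\max_{(f,T)}\sum_e b_e$ over all networks and all achievable choices.

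\begin{cor}\label{cor:total}
The total cost for stabilizer codes is exactly $2k-1$. The total cost for unrestricted codes lies between $k+\frac12$ and $k+1$.
\end{cor}
Thus the value $2k-1$ of~\cite{senthoor} cannot be improved by changing the topology while keeping a stabilizer code. For every $k\ge3$, it can be improved by changing both. The corollary is proved in Section~\ref{sec:cor}.

\section{A Brief Review of Linear Quantum MDS Codes and Graph Connectivity}\label{sec:review}
Let $p$ be a prime and $\F=\F_p$. A \emph{block} is a vector in $\F^a$, or the $a$ qudits that hold it. Let $\cG$ be the set of subspaces $\cC\subseteq(\F^a)^{2k}$ whose projection onto any $k$ blocks is bijective. These are the classical $[2k,k]$ MDS array codes. For any subspace $\cC$, put
\[
\psi_\cC=|\cC|^{-1/2}\sum_{x\in\cC}\ket{x_1,\dots,x_{2k}} .
\]
If $\cC\in\cG$, then any $k$ blocks of $\psi_\cC$ are maximally entangled with the other $k$ blocks (see~\cite{helwig}). We regard the first $n$ blocks as the nodes and the last $2k-n$ as the reference. Then $\psi_\cC$ defines a quantum MDS stabilizer code. Any $k$ nodes can apply a unitary that turns $\psi_\cC$ into $k$ standard maximally entangled pairs, one for each of the other blocks. We call it the \emph{decoding unitary}.

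Most subspaces belong to $\cG$. Fix a set $T$ of $k$ blocks, and let $\cG_T\supseteq\cG$ be the set of subspaces whose projection onto $T$ is bijective. Its members are the graphs of $ka\times ka$ matrices. Membership in $\cG$ means that at most $\binom{2k}{k}$ minors of this matrix are nonzero. By the Schwartz--Zippel lemma,
\begin{equation}\label{eq:eta}
|\cG_T\setminus\cG|\le\eta|\cG|,\qquad \eta:=\frac{2ka}{p}\binom{2k}{k},
\end{equation}
whenever $\eta\le1$.

We use two theorems on directed multigraphs. Let $\lambda(i,j)$ be the largest number of arc-disjoint paths from $i$ to $j$.
\begin{itemize}
\item \emph{Splitting off} (Frank~\cite{frank}, Jackson~\cite{jackson}). Suppose that every vertex has equal in-degree and out-degree, and let $z$ be a vertex. The arcs at $z$ can be grouped into pairs $i\to z$, $z\to j$ such that replacing each pair by $i\to j$ preserves $\lambda$ between all vertices other than $z$.
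\item \emph{Arborescence packing} (Edmonds~\cite{edmonds}). If $\lambda(m,j)\ge a$ for all $j\ne m$, then there are $a$ arc-disjoint spanning trees directed away from $m$.
\end{itemize}

\section{Exact-Repair Codes for Arbitrary Networks}\label{sec:ach}
Throughout this section, $b$ satisfies the cut condition of Theorem~\ref{thm:main}. We fix $a$, and take $p>2a(k+1)^2$ large enough that $\eta\le1$.

\subsection{Code Construction}
Fix a pattern $(f,T)$, and put $Q=T\cup\{f\}$. Replace each link $e$ by $\lceil ab_e/2\rceil$ arcs in each direction, where an arc stands for one maximally entangled pair of qudits. In-degrees equal out-degrees, and Menger's theorem gives $\lambda(i,j)\ge a$ for all distinct $i,j\in Q$. Split off the sites outside $Q$ one at a time, and delete loops. Each replacement of two arcs by one is carried out by entanglement swapping. We obtain a directed multigraph $\cD$ on $Q$ with $\lambda(i,j)\ge a$ for all $i\neq j$.

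The first lemma supplies a network code on $\cD$. Its transfer matrix is a directed Laplacian with matrix weights. Let
\[
Z=\Big\{X\in(\F^a)^Q:\ \sum_{m\in Q}X_m=0\Big\}.
\]

\begin{lm}\label{lm:lap}
There are column vectors $\xi_e$ and row vectors $\phi_e$ of length $a$, one pair for each arc of $\cD$, with the following properties. The map $L$ on $(\F^a)^Q$ given by
\[
(Lu)_m=\sum_{e=(j\to m)}\xi_e\phi_e(u_m-u_j)
\]
has image $Z$, and its kernel consists of the constant tuples. Moreover, $\Lambda_m=\sum_{e=(j\to m)}\xi_e\phi_e$ is invertible for every $m$.
\end{lm}

The image of $L$ imposes one linear constraint on the blocks, which will disentangle the lost node. The kernel supplies one free block, which will entangle the new node. The same arcs thus perform both tasks. The price is that the code changes, as the next lemma describes.

\begin{lm}\label{lm:func}
There is an injective map $\tau:\cG\to\cG_T$ and, for each $\cC\in\cG$, an LOCC protocol on $Q$ that uses one pair per arc of $\cD$, such that the following hold.
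\begin{enumerate}
\item Only the local unitaries of the protocol depend on $\cC$. The registers and the measurements do not.
\item On each measurement record, the unnormalized output for the input $\psi_\cC$ is
\begin{equation}\label{eq:func}
\kappa\,\psi_{\tau(\cC)}\otimes\ket{s}.
\end{equation}
Here $\psi_{\tau(\cC)}$ includes the new block at site $f$, and $\ket s$ is a basis state of the lost block. Neither $\kappa>0$ nor $s$ depends on $\cC$.
\end{enumerate}
\end{lm}
Lemmas~\ref{lm:lap} and~\ref{lm:func} are proved in Appendices~\ref{app:lap} and~\ref{app:func}.

Call $\cC\in\cG$ \emph{exceptional} if $\tau(\cC)\notin\cG$. By injectivity and~\eqref{eq:eta}, at most $\eta|\cG|$ codes are exceptional. Redefine $\tau$ on them to obtain a permutation $\hat\tau$ of $\cG$. Both maps depend on the pattern.

We now define the storage code, which does not depend on the pattern. Put $M=|\cG|$. The file is divided into $M$ \emph{slots}, each consisting of $N$ copies of $2k-n$ blocks. A \emph{label} is a bijection $\sigma:[M]\to\cG$, which assigns a code to each slot. Fix $\cC_0\in\cG$ and $N_0$ with $p^{(2k-n)aN_0}\ge M!$. Represent the labels by orthonormal states $\ket\sigma$, and let $\ket{\bar\sigma}$ be the encoding of $\ket\sigma$ by $N_0$ copies of the code $\cC_0$. The storage code is defined by the encoded state
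\begin{equation}\label{eq:code}
\Psi=\frac1{\sqrt{M!}}\sum_\sigma\ \ket{\bar\sigma}\otimes\bigotimes_{i=1}^M\psi_{\sigma(i)}^{\otimes N}.
\end{equation}
The states $\ket{\bar\sigma}$ are orthonormal, and the reference is maximally mixed in each term. Hence~\eqref{eq:code} defines an isometry. Its parameters are
\begin{equation}\label{eq:par}
\alpha=(MN+N_0)a\log p,\qquad \Delta=(2k-n)N_0a\log p .
\end{equation}
Note that $\Delta$ does not depend on $N$.

\subsection{An Illustrative Example}
When $n=k+1$, the label can be replaced by a symmetry of the file. We show this for $(n,k)=(4,3)$ on a ring of four sites. Over $\F_3$, encode $\ket{m_1,m_2}$ as the uniform superposition of the three vectors $x$ with
\[
x_1+x_2=m_1,\qquad x_2+x_3=m_2,\qquad x_1+x_2+x_3+x_4=0 .
\]
This is a quantum MDS code. Suppose that node $4$ is lost. Site $4$ prepares $3^{-1/2}\sum_y\ket{y,y}$, keeps one qutrit, and sends the other around the ring. Each helper adds its symbol to the travelling qutrit and then updates that symbol:
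\begin{align*}
u_1&=y+x_1, & u_2&=u_1+x_2, & u_3&=u_2+x_3,\\
x_1'&=x_1+u_1, & x_2'&=2x_2-u_2, & x_3'&=x_3+u_3 .
\end{align*}
Site $4$ maps $(y,u_3)$ to $s=u_3-y$ and $x_4'=s-y$. All these steps are reversible. Direct substitution gives $s=-x_4$ and
\[
x_1'+x_2'=m_1,\qquad x_2'+x_3'=-m_2,\qquad x_1'+x_2'+x_3'+x_4'=0 .
\]
For each $s$, the symbol $x_4'$ ranges over $\F_3$ with $y$. So the register $s$ and the lost qutrit factor out, and the nodes hold the encoding of $\ket{m_1,-m_2}$. By rotation, repairing node $2$ also negates $m_2$, while repairing node $1$ or node $3$ negates $m_1$.

Now take $N$ copies, so that $m_1,m_2\in\F_3^N$. Keep only the file states that are invariant under $m_1\mapsto-m_1$ and under $m_2\mapsto-m_2$. They form a space of dimension $(3^N+1)^2/4$, on which all four repairs are exact. The defect is less than two qubits for every $N$, and each link carries $\alpha=N\log3$ ebits. The total is $4\alpha$. A stabilizer code with the same defect needs $5\alpha-O(1)$ on any network.

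\subsection{Proof of Achievability in Theorem~\ref{thm:main}}\label{sec:achproof}
\emph{Data recovery.} Any $k$ nodes apply the decoding unitary of $\cC_0$ to their label shares. This turns $\ket{\bar\sigma}$ into $\ket\sigma$, together with one maximally entangled pair for the label share of each other node. Controlled on $\sigma$, they then apply the decoding unitary of $\sigma(i)$ to every copy in slot $i$. The state of the slots no longer depends on $\sigma$, and the reference is maximally entangled with a register that these nodes hold.

\emph{Exact repair.} Fix $(f,T)$, and choose one helper as a hub. Systems are teleported to and from the hub along paths of the network.
\begin{enumerate}
\item The helpers send their label shares to the hub, which extracts $\ket\sigma$ as above. The hub copies $\sigma$ in the basis $\{\ket\sigma\}$, and sends one copy to each other site of $Q$.
\item The sites run the protocol of Lemma~\ref{lm:func} on every copy in every slot $i$. Each site uses the unitaries for the code $\sigma(i)$, controlled on its copy of $\sigma$.
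\item Controlled on $\sigma$, each site of $Q$ moves the slots with exceptional $\sigma(i)$ to the front, in a fixed order of the exceptional codes. These slots are sent to the hub. For each exceptional $\cC$, the hub applies to every copy a unitary on the blocks $Q$ that takes $\psi_{\tau(\cC)}$ to $\psi_{\hat\tau(\cC)}$. The slots are returned and moved back.
\item The copies of $\sigma$ are returned to the hub and uncomputed. The hub applies the permutation $\ket\sigma\mapsto\ket{\hat\tau\circ\sigma}$. It discards the register paired with the lost label share, prepares a fresh pair in its place, and inverts the decoding unitary. It then sends the label shares to the sites of $Q$.
\end{enumerate}
The unitary in Step~3 exists because both pure states are maximally mixed on the $k-1$ blocks outside $Q$. For $\psi_{\tau(\cC)}$, this is shown at the end of Appendix~\ref{app:func}.

Step~2 is an LOCC protocol by the first part of Lemma~\ref{lm:func}. By the second part, each measurement record multiplies all terms of~\eqref{eq:code} by the same scalar, and leaves the lost slots in the same state in all terms. Thus the superposition over $\sigma$ is preserved. Teleportation implements the identity channel, so the other steps preserve it as well. The final state is
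\[
\frac1{\sqrt{M!}}\sum_\sigma\ \ket{\overline{\hat\tau\circ\sigma}}\otimes\bigotimes_{i=1}^M\psi_{\hat\tau(\sigma(i))}^{\otimes N}=\Psi ,
\]
since $\sigma\mapsto\hat\tau\circ\sigma$ permutes the labels.

\emph{Link rates.} Count the qudit pairs used on a link $e$. Step~2 uses at most $MN(ab_e+2)$. Step~3 uses at most $2k\eta MNa$. Steps~1 and~4 use a number that does not depend on $N$. By~\eqref{eq:par},
\[
\frac{\beta_e}{\alpha}\le b_e+\frac2a+2k\eta+O(1/N),\qquad \frac\Delta\alpha=O(1/N).
\]
Choosing $a$ large, then $p$, and then $N$, proves that $b$ is achievable. \hfill$\square$

\begin{remark}\label{rem:pattern}
The proof treats the patterns separately. It therefore applies when the rate vector depends on $(f,T)$, provided that every cut separating two sites of $T\cup\{f\}$ has capacity at least $2$.
\end{remark}

\section{Lower Bounds on the Entanglement Cost}\label{sec:conv}
\subsection{Proof of the Converse in Theorem~\ref{thm:main}}\label{sec:cut}
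We need two lemmas, proved in Appendices~\ref{app:ent} and~\ref{app:cut}. The first is a stable form of the purity of quantum MDS codes, obtained by the entropic method of~\cite{ghw}.

\begin{lm}\label{lm:ent}
Every set $S$ of at most $k$ nodes satisfies $H(S)\ge|S|\alpha-c_n\Delta$.
\end{lm}

\begin{lm}\label{lm:cut}
Fix a pattern $(f,T)$ and a cut. Let $A$ be node $f$, let $C$ be the helpers on the same side as site $f$, and let $B$ be the helpers on the other side. Then the links across the cut satisfy
\[
\sum_e\beta_e\ \ge\ H(A|B)+H(A|C).
\]
\end{lm}

Suppose that a cut separates storage sites $i$ and $j$. Since $n>k\ge2$, there is a pattern with $i,j\in T$. Then $B$ and $C$ are both nonempty, so each has at most $k-1$ nodes. Lemma~\ref{lm:ent} gives
\[
H(A|B)\ge(|B|+1)\alpha-c_n\Delta-|B|\alpha=\alpha-c_n\Delta,
\]
and the same holds for $C$. By Lemma~\ref{lm:cut},
\begin{equation}\label{eq:cut}
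\sum_e\beta_e\ge2\alpha-2c_n\Delta .
\end{equation}
Dividing by $\alpha$ and letting $\epsilon\to0$ completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}
We show that each Kraus operator of an exact repair has a large overlap with many stabilizers. Every part must then spread its local operator over many Pauli operators, and this costs entanglement.

For a set $S$ of nodes, let $\cS_S$ be the group of stabilizers supported on $S$. The reduced state is $\rho_S=D^{-|S|}\sum_{g\in\cS_S}g$, and $H(S)=|S|\alpha-\log|\cS_S|$. Put $\mu=2^{c_n\Delta}$. By Lemma~\ref{lm:ent},
\begin{equation}\label{eq:mu}
|\cS_S|\le\mu\quad\text{for }|S|\le k,\qquad\text{and}\qquad\|\rho_f\|\le\mu/D .
\end{equation}

Number the parts with helpers $1,\dots,t$, and give the further part the number $0$. Let $T_i$ be the set of helpers in part $i$, and put $Q=T\cup\{f\}$. Absorb the links inside each part into its local operations. Let $E$ be the product of the Schmidt ranks of the remaining links. After the link states are inserted, each Kraus operator is a map from the systems $T$ to the systems $Q$ of the form
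\[
A=E^{-1/2}\sum_z\ \bigotimes_i a_i^{z_i}.
\]
Here $z$ assigns a basis index to each remaining link, and $z_i$ is its restriction to the links at part $i$. Define $N_i=D^{-|T_i|}\sum_{z_i}\|a_i^{z_i}\|_2^2$. The completeness relation holds on a space of dimension $D^kE^2$, and its trace gives
\begin{equation}\label{eq:complete}
\sum_A\prod_iN_i=E^2 .
\end{equation}
The output is the pure state $\Psi$. Hence $A\Psi=\Psi\otimes c$ for a vector $c=c(A)$ of the lost system, and $\sum_A\|c\|^2=1$.

Fix $A$ with $c\ne0$, and put $\hat c=c/\|c\|$. For $g\in\cS_Q$, define the vector $y_g=D^{-k}\tr_T(gA)\in\mathbb{C}^D$. Write $g_S$ for the factor of $g$ on $S$, which is defined up to a phase. The next lemma is proved in Appendix~\ref{app:spread}.

\begin{lm}\label{lm:spread}
There is a set $\Omega\subseteq\cS_Q$ with $|\Omega|\ge D^2/(2\mu)$ such that the factors $g_f$ for $g\in\Omega$ are distinct up to phase, and $|\langle\hat c,y_g\rangle|\ge\|c\|/(2\mu D)$ for all $g\in\Omega$.
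\end{lm}

Up to a phase, $\langle\hat c,y_g\rangle=E^{-1/2}\sum_z\prod_ih_i(g,z_i)$, where
\[
h_i(g,z_i)=D^{-|T_i|}\tr_{T_i}\big(g_{T_i}a_i^{z_i}\big).
\]
For the part that contains site $f$, this expression is a vector, and we include a further contraction with $\bra{\hat c}g_f$ in the definition of $h_i$. Put $n_i(g)=\sum_{z_i}|h_i(g,z_i)|^2$. Each link index occurs in exactly two factors. Contracting two factors at a time and using $\|XY\|_2\le\|X\|_2\|Y\|_2$, we get
\begin{equation}\label{eq:prod}
\prod_in_i(g)\ \ge\ E\,|\langle\hat c,y_g\rangle|^2\ \ge\ \frac{E\|c\|^2}{(2\mu D)^2},\qquad g\in\Omega .
\end{equation}

Let $i\ge1$. Two elements of $\cS_Q$ with the same factor on $T_i$ differ by a stabilizer supported on at most $k$ nodes. So each factor occurs at most $\mu$ times. Parseval's identity in the Pauli basis then gives $\sum_{g\in\Omega}n_i(g)\le\mu N_i$. For part $0$, we use $\sum_P|\bra{\hat c}Pv|^2=D\|v\|^2$, where $P$ ranges over the $D^2$ Pauli operators of one node. This gives $\sum_{g\in\Omega}n_0(g)\le DN_0$.

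The average of $n_i$ over $\Omega$ is therefore at most $2\mu^2N_i/D^2$ for $i\ge1$, and at most $2\mu N_0/D$ for $i=0$. Take the geometric mean of~\eqref{eq:prod} over $\Omega$, and bound the geometric mean of each $n_i$ by its average. We obtain
\[
\prod_iN_i\ \ge\ E\|c\|^2\,D^{2t-2+\iota}\,(2\mu)^{-(2t+3)} .
\]
This also holds if $c=0$. Summing over $A$ and using~\eqref{eq:complete} yields
\[
\log E\ge(2t-2+\iota)\alpha-(2t+3)(c_n\Delta+1).
\]
Finally, apply this to $N$ independent copies of the code, which form a stabilizer code. Dividing by $N$ and letting $N\to\infty$ gives~\eqref{eq:stab}. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:total}}\label{sec:cor}
For stabilizer codes, put site $f$ and the $k$ helpers in different parts, and assign the other sites arbitrarily. Theorem~\ref{thm:stab} with $t=k$ and $\iota=1$ gives the lower bound $2k-1$. Download-and-return attains it with any code from Section~\ref{sec:review}.

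For unrestricted codes, a ring through $T\cup\{f\}$ with unit rates has total cost $k+1$, and it suffices by Remark~\ref{rem:pattern}. Conversely, the rates at each helper sum to at least $2$, by~\eqref{eq:cut}. The rates at site $f$ sum to at least $1$. Indeed, this site ends with entanglement entropy $H(f)\ge\alpha-c_n\Delta$, and LOCC cannot increase the entanglement entropy on average. Each link is counted at most twice, so the total is at least $(2k+1)/2$. \hfill$\square$

\section{Conclusion}\label{sec:concl}
We determined the networks on which quantum data stored at the minimum storage point can be repaired exactly from $k$ helpers. The minimum cut is the only obstruction. Stabilizer codes obey a stronger partition bound, which costs them up to a factor of two on a ring.

Three questions remain. First, our codes have a positive defect, although it does not grow with the number of copies $N$. We do not know whether codes with $\Delta=0$ attain the same region. Second, Corollary~\ref{cor:total} leaves a gap of half a node size when the topology may depend on the failure. Third, for $n>k+1$ one may access more than $k$ helpers. Lemma~\ref{lm:cut} extends to that setting, but we have no matching construction for general networks.

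\appendices
\section{Proof of Lemma~\ref{lm:lap}}\label{app:lap}
Treat the entries of $\xi_e$ and $\phi_e$ as variables. Let $L^{(m)}$ be $L$ with block row $m$ and block column $m$ removed. Take $a$ arc-disjoint spanning trees directed away from $m$. On the $i$th tree, set $\xi_e$ and $\phi_e^{\mathsf T}$ equal to the $i$th unit vector, and set all other variables to zero.

For $j\ne m$, coordinate $i$ of $(Lu)_j$ is now $u_{j,i}-u_{j',i}$, where $j'$ is the parent of $j$ in tree $i$. Hence $L^{(m)}$ is unitriangular in a suitable order, and $\Lambda_j=I$ for $j\neq m$. As $m$ is arbitrary, the polynomial $\prod_m\det L^{(m)}\det\Lambda_m$ is nonzero over $\F$. Its degree is at most $2a(k+1)^2<p$, so it is nonzero at some point. Fix such a point.

The rank of $L$ is at least $ka$, and the constant tuples lie in its kernel. So they form the whole kernel, and the left kernel has dimension $a$. Write a basis of the left kernel as the rows of $(\pi_m)_{m\in Q}$, with $a\times a$ blocks $\pi_m$. A left null vector that vanishes on block $m$ is zero, because $L^{(m)}$ is invertible. Thus each $\pi_m$ is invertible.

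Replace $\xi_e$ by $\pi_m\xi_e$ on every arc that enters $m$. This multiplies block row $m$ of $L$, and also $\Lambda_m$, by $\pi_m$. The kernel is unchanged and $\Lambda_m$ stays invertible. The image now lies in $Z$, and equals $Z$ by dimension. \hfill$\square$

\section{Proof of Lemma~\ref{lm:func}}\label{app:func}
\emph{Coordinates.} Let $O=[2k]\setminus Q$, which has $k-1$ blocks. Fix $\cC\in\cG$. Its codewords satisfy $x_f=\sum_{m\in T}\ell_mx_m$ for unique matrices $\ell_m$. Each $\ell_m$ is invertible, since otherwise a nonzero codeword would vanish on the $k$ blocks $Q\setminus\{m\}$. Put $X_m=\ell_mx_m$ for $m\in T$, and $X_f=-x_f$. In these coordinates,
\[
\cC=\{(X,x_O):\ X\in Z,\ x_O=\gamma X\}
\]
for a surjective linear map $\gamma$ on $Z$. For each $y\in\F^a$, exactly one codeword has $x_O=0$ and $x_f=y$. Hence
\[
W:=\ker\gamma=\{(w_my)_{m\in Q}:y\in\F^a\},\qquad w_f=-I,\qquad\sum_{m\in Q}w_m=0,
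\]
for unique matrices $w_m$. Put $Z_0=\{X\in Z:X_f=0\}$, so that $Z=Z_0\oplus W$. Let $\cU=\{u:(Lu)_f=0\}$. By Lemma~\ref{lm:lap}, $L$ maps $\cU$ onto $Z_0$, and $\dim\cU=ka$.

\emph{The update map.} The map $u\mapsto\sum_mw_mu_m$ vanishes on $\ker L$. So there are matrices $\nu_m$ with $\sum_m\nu_m(Lu)_m=\sum_mw_mu_m$ for all $u$. For $\theta\in\F$, define
\begin{equation}\label{eq:J}
(Ju)_m=(\theta I-\nu_m)(Lu)_m+w_mu_m,\qquad u\in\cU .
\end{equation}
Then $Ju\in Z$, and $J$ maps the constant tuples bijectively onto $W$. The induced map from $\cU/\ker L$ to $Z/W$ has the form $\theta\bar L+\bar J_0$. Here $\bar L$ is the isomorphism induced by $L$, and $\bar J_0$ does not depend on $\theta$. This map is invertible for all but at most $(k-1)a<p$ values of $\theta$. We fix $\nu_m$ and $\theta$, as functions of $(w_m)$ alone, so that $J:\cU\to Z$ is bijective.

\emph{The protocol.} Arc $e$ carries the state $p^{-1/2}\sum_{z_e}\ket{z_e,z_e}$. Put $\tilde X_m=X_m$ for $m\in T$, and $\tilde X_f=0$. Each site $m$ coherently computes
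\begin{equation}\label{eq:u}
u_m=\Lambda_m^{-1}\Big(\tilde X_m+\sum_{e=(j\to m)}\xi_ez_e\Big)
\end{equation}
into a new register. For each arc $e=(j\to m)$, site $j$ subtracts $\phi_eu_j$ from its copy of $z_e$, measures that copy, and announces the result $c_e=z_e-\phi_eu_j$.

Fix the results, and put $r_m=\sum_{e=(j\to m)}\xi_ec_e$ and $s=-\sum_mr_m$. Note that $s$ does not depend on $\cC$. Substituting $z_e=c_e+\phi_eu_j$ in~\eqref{eq:u} gives
\begin{equation}\label{eq:sys}
Lu=\tilde X+r .
\end{equation}
Conversely, each solution $u$ of~\eqref{eq:sys} comes from exactly one $z$ consistent with the results. Since $L$ has image $Z$, the system is solvable if and only if $x_f=s$. The lost block is therefore left in the state $\ket s$.

Next, put $X^\circ_m=X_m-w_ms$ for $m\in Q$. Then $X^\circ\in Z_0$ and $x_O=\gamma X^\circ$. The tuple $\tilde X+r-X^\circ$ has entries $r_m+w_ms$ for $m\in T$, and entry $r_f$ at $f$. It lies in $Z$ and is determined by $\cC$ and the results. Fix a preimage $u^*$ of it under $L$, and put $u^\circ=u-u^*$. Then~\eqref{eq:sys} becomes $Lu^\circ=X^\circ$. So the surviving terms of the state are indexed by $u^\circ\in\cU$, each occurs once, and all have the same positive amplitude.

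Site $m$ can compute both $u_m^\circ$ and $(Lu^\circ)_m=X_m^\circ$, the latter being zero at site $f$. It computes $X_m'=(Ju^\circ)_m$ from~\eqref{eq:J} into a new register. As $J$ is bijective, every other register at the sites now holds an affine function of $X'$. The sites measure all those registers in the Fourier basis and announce the results. This multiplies the term $X'$ by a positive constant and by a known phase
\[
\exp\Big(\frac{2\pi\mathrm i}{p}\Big(t_0+\sum_mt_m\cdot X_m'\Big)\Big).
\]
Site $m$ removes the factor containing $t_m$, and site $f$ also removes the factor containing $t_0$. The latter matters once the protocol is controlled on a label. Finally, the sites return to the original coordinates $x_m'=\ell_m^{-1}X_m'$ and $x_f'=-X_f'$.

The output has the form~\eqref{eq:func}, where, in the coordinates $X$,
\[
\tau(\cC)=\{(Ju,\ \gamma Lu):u\in\cU\}.
\]
The constant $\kappa$ depends only on $p$ and on the numbers of arcs and measured qudits.

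\emph{Properties of $\tau$.} The projection of $\tau(\cC)$ onto $Q$ is a bijection onto $Z$. So $\tau(\cC)\in\cG_T$, and $\tau(\cC)$ has the same matrices $\ell_m$ as $\cC$. Since $W\cap Z_0=\{0\}$, we have $\gamma Lu=0$ exactly when $u$ is constant. Thus $\tau(\cC)$ also has the same matrices $w_m$, and these determine $J$. Knowing $J$ and $\tau(\cC)$, we know $\gamma$ on $Z_0$, and hence on $Z=Z_0\oplus W$. This proves that $\tau$ is injective. Lastly, on $\tau(\cC)$ the blocks $O$ are a surjective linear function of the blocks $Q$. They are therefore maximally mixed in $\psi_{\tau(\cC)}$. \hfill$\square$

\section{Proof of Lemma~\ref{lm:ent}}\label{app:ent}
Let $|S|=k$. Data recovery gives $I(R;S)=2F$. Since $\Psi$ is pure, this reads $H(S)-H([n]\setminus S)=F$. Let $h_j$ be the average entropy of the sets of $j$ nodes, and put $\delta_j=h_{j+1}-h_j$. Then $\delta_j\le\alpha$, and $\delta_j$ is nonincreasing by strong subadditivity. Averaging over $S$ gives
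\[
\sum_{j=n-k}^{k-1}(\alpha-\delta_j)=\Delta .
\]
Hence $\alpha-\delta_j\le\alpha-\delta_{k-1}\le\Delta$ for all $j<k$. It follows that $j\alpha-h_j\le j\Delta$ for $j\le k$. The quantity $j\alpha-H(S)$ is nonnegative for each of the $\binom nj$ sets of size $j$. So it is at most $\binom njj\Delta\le c_n\Delta$ for each of them. \hfill$\square$

\section{Proof of Lemma~\ref{lm:cut}}\label{app:cut}
Include the untouched nodes in $R$, so that $\Psi$ is a pure state on $RABC$. The links across the cut form a maximally entangled state $\Phi$ of Schmidt rank $E$ on systems $B_0C_0$. Absorb the other links into the two sides. The Kraus operators then have the form $a_j\otimes b_j$, where $a_j$ maps $BB_0$ to $B$, and $b_j$ maps $CC_0$ to $C$ and the new node.

For vectors $\varphi,\chi$ on $RABC$, define
\[
\Theta(\varphi,\chi)^2=\sum_j\big\|\bra\chi(a_j\otimes b_j)\ket\varphi\ket\Phi\big\|^2 .
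\]
Here $\bra\chi$ acts on $R$, $B$, $C$, and the new node, leaving a vector of the lost node. The function $\Theta$ is a seminorm in each argument, and $\Theta(\varphi,\chi)\le\|\varphi\|\|\chi\|$. Exact repair means that $\Theta(\Psi,\Psi)=1$.

Suppose that $\varphi=P_BP_C\varphi$ for projectors $P_B$ on $B$ and $P_C$ on $C$. We claim that
\begin{equation}\label{eq:oneshot}
\Theta(\varphi,\chi)^2\le E\,\rk(P_B)\rk(P_C)\,\|\chi_{RB}\|\,\|\varphi_{AB}\| .
\end{equation}
Fix $j$ and a unit vector $x$ of the lost node. Write $(\bra x\varphi\rangle)\otimes\Phi$ as a matrix $X$ with rows indexed by $RBB_0$ and columns by $CC_0$. Write $\chi$ as a matrix $Y$ with rows indexed by $RB$, so that $YY^\dagger=\chi_{RB}$. The component along $x$ of the $j$th vector is $\tr\big(Y^\dagger a_jX(b_jP_C)^{\mathsf T}\big)$. By the Cauchy--Schwarz inequality, its squared modulus is at most
\[
\|\chi_{RB}\|\,\|a_jX\|_2^2\,\|b_jP_C\|_2^2 .
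\]
The operator $\tr_RXX^\dagger=\bra x\varphi_{AB}\ket x\otimes I/E$ is at most $(\|\varphi_{AB}\|/E)\,P_B\otimes I$. Hence $\|a_jX\|_2^2\le\|\varphi_{AB}\|\,\|a_jP_B\|_2^2/E$. Maximizing over $x$ bounds the $j$th term of $\Theta^2$. By completeness,
\[
\sum_j\|a_jP_B\|_2^2\,\|b_jP_C\|_2^2=E^2\rk(P_B)\rk(P_C),
\]
and~\eqref{eq:oneshot} follows.

Now apply the protocol independently to $N$ copies of $\Psi$, and fix $\delta>0$. For $S\in\{B,C,AB,RB\}$, let $P_S$ be the $\delta$-typical projector of $\Psi_S^{\otimes N}$. Put
\[
\varphi=P_BP_CP_{AB}\Psi^{\otimes N},\qquad\chi=P_{RB}\Psi^{\otimes N}.
\]
Each projector moves $\Psi^{\otimes N}$ by $o(1)$. By the triangle inequality, both vectors are within $o(1)$ of $\Psi^{\otimes N}$, so $\Theta(\varphi,\chi)\to1$.

Typicality gives $\rk(P_S)\le2^{N(H(S)+\delta)}$ and $\|\chi_{RB}\|\le2^{-N(H(RB)-\delta)}$. Moreover, $P_C$ acts on a system that is traced out in $\varphi_{AB}$, so
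\[
\varphi_{AB}\le P_BP_{AB}\Psi_{AB}^{\otimes N}P_{AB}P_B .
\]
Thus $\|\varphi_{AB}\|\le2^{-N(H(AB)-\delta)}$. Insert these bounds in~\eqref{eq:oneshot} with $E^N$ in place of $E$, and let $N\to\infty$ and then $\delta\to0$. We obtain
\[
\log E\ge H(AB)-H(B)+H(RB)-H(C).
\]
Purity gives $H(RB)=H(AC)$, which proves the lemma. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{xu} Q.~Xu et al., ``Distributed quantum error correction for chip-level catastrophic errors,'' \emph{Phys. Rev. Lett.}, vol.~129, 240502, 2022.
\bibitem{dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.
\bibitem{tian433} C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.
\bibitem{tian26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.
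\bibitem{senthoor} K.~Senthoor, ``Entanglement cost of erasure correction in quantum MDS codes,'' arXiv:2505.20284, 2025.
\bibitem{yamasaki} H.~Yamasaki and M.~Murao, ``Distributed encoding and decoding of quantum information over networks,'' \emph{Adv. Quantum Technol.}, vol.~2, 2019.
\bibitem{patra} A.~Patra and A.~Barg, ``Node repair on connected graphs,'' arXiv:2108.00939, 2021.
\bibitem{sun} H.~Sun, ``The capacity of conference key agreement over GHZ networks,'' arXiv:2611.32886, 2026.
\bibitem{shekhar} S.~Shekhar and D.~Elkouss, ``An entanglement monotone for GHZ distillation,'' arXiv:2611.37558, 2026.
\bibitem{ishihara} M.~Ishihara, W.~Roga, and M.~Takeoka, ``Fundamental limits of multipartite entanglement and common key distribution in quantum networks,'' arXiv:2611.38674, 2026.
\bibitem{tyagi} H.~Tyagi and S.~Watanabe, ``Converses for secret key agreement and secure computing,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.
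\bibitem{koetter} R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.
\bibitem{cheung} H.~Y. Cheung, L.~C. Lau, and K.~M. Leung, ``Graph connectivities, network coding, and expander graphs,'' \emph{SIAM J. Comput.}, vol.~42, no.~3, 2013.
\bibitem{kobayashi} H.~Kobayashi, F.~Le~Gall, H.~Nishimura, and M.~R\"otteler, ``General scheme for perfect quantum network coding with free classical communication,'' in \emph{Proc. ICALP}, 2009.
\bibitem{zanardi} P.~Zanardi and M.~Rasetti, ``Noiseless quantum codes,'' \emph{Phys. Rev. Lett.}, vol.~79, 3306, 1997.
\bibitem{bartlett} S.~D. Bartlett, T.~Rudolph, and R.~W. Spekkens, ``Classical and quantum communication without a shared reference frame,'' \emph{Phys. Rev. Lett.}, vol.~91, 027901, 2003.
\bibitem{rains} E.~M. Rains, ``Nonbinary quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, 1999.
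\bibitem{helwig} W.~Helwig and W.~Cui, ``Absolutely maximally entangled states: Existence and applications,'' arXiv:1306.2536, 2013.
\bibitem{frank} A.~Frank, ``On connectivity properties of Eulerian digraphs,'' \emph{Ann. Discrete Math.}, vol.~41, 1989.
\bibitem{jackson} B.~Jackson, ``Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs,'' \emph{J. Graph Theory}, vol.~12, no.~3, 1988.
\bibitem{edmonds} J.~Edmonds, ``Edge-disjoint branchings,'' in \emph{Combinatorial Algorithms}, R.~Rustin, Ed., 1973.
\bibitem{ghw} M.~Grassl, F.~Huber, and A.~Winter, ``Entropic proofs of Singleton bounds for quantum error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~6, 2022.
\end{thebibliography}
\end{document}
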